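\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Sscr}{\mathscr{S}}
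\newcommand{\bbf}{\mathbf{b}}
\newcommand{\Def}{\mathfrak{Def}}
\newcommand{\nubar}{\overline{\nu}}

\title[Newton strata in deformation spaces via volumes]{Newton strata in the deformation space of a Barsotti-Tate group with crystalline Tate tensors via $p$-adic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamacher's theorem on the non-emptiness, the dimension and the closure of Newton strata in the deformation space of a Barsotti-Tate group with crystalline Tate tensors. The main point is that on a hyperspecial double coset the Newton point has the same distribution as the convex hull of the Iwasawa projection. This follows by induction from one Jacobian computation. It replaces the almost product structure, the dimension formula for central leaves and the dimension formula for Rapoport-Zink spaces. The purity statement we need is also proved directly.
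\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p>2$ and an algebraically closed field $k$ of characteristic $p$. We put $W=W(k)$ and $L=W[\frac1p]$, and write $\sigma$ for the Frobenius of any ring of Witt vectors.

Let $G\subset\GL(\Lambda)$ be a reductive group scheme over $\ZZ_p$, given as the stabiliser of a family of tensors $\underline s$. Let $\mu$ be a cocharacter of $G_W$ with weights $0$ and $1$ on $\Lambda\otimes W$. As in \cite{Ham17}, we consider a Barsotti-Tate group with crystalline Tate tensors $(X,\underline t)$ over $k$ whose Dieudonn\'e module with tensors is isomorphic to $(\Lambda\otimes W,b_0\sigma,\underline s\otimes1)$ for some $b_0\in G(W)\mu(p)G(W)$. Let $\Def_G(X)$ be the spectrum of the reduction modulo $p$ of Faltings' deformation ring of $(X,\underline t)$.

\subsection{The result on deformation spaces}

Each geometric fibre of the universal deformation has an isogeny class in Kottwitz's set $B(G,\mu)$. The locus where this class equals $\bbf$ is the Newton stratum $\Def_G(X)^\bbf$. Let $\bbf_0$ be the class of $b_0$. We write $\nubar(\bbf)$ for the dominant Newton point and $\rho$ for the half-sum of the positive roots, and we take $\mu$ dominant. The defect $\defect(\bbf)$ is the $\QQ_p$-rank of $G$ minus that of the $\sigma$-centraliser of an element of $\bbf$. Our aim is a new proof of the following result.

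\begin{theorem}[{\cite[Thm.~1.1]{Ham17}}]\label{thm main}
For every $\bbf\in B(G,\mu)$ with $\bbf\geq\bbf_0$ the following hold.
\begin{enumerate}
\item The stratum $\Def_G(X)^\bbf$ is non-empty, and all its irreducible components have dimension $\langle\rho,\mu+\nubar(\bbf)\rangle-\frac12\defect(\bbf)$.
\item Its closure is $\bigcup_{\bbf'\leq\bbf}\Def_G(X)^{\bbf'}$.
\end{enumerate}
\end{theorem}

As in \cite[Prop.~5.1]{Ham17}, the dimension of a locally closed subset of the local scheme $\Def_G(X)$ means the dimension of its closure.

The theorem is due to Oort for $\GL_n$ and $\GSp_{2n}$ \cite{Oor01}, and to Hamacher in the PEL case \cite{Ham15} and in general. Following Viehmann \cite{Vie13}, one deduces it from purity and an upper bound for the dimension of the strata. The bound is the hard part. In \cite{Ham17} it is obtained by constructing an almost product structure on a Newton stratum, computing the dimension of the central leaves, and quoting the dimension of Rapoport-Zink spaces from \cite{Zhu17}. The last result rests on the Witt vector affine Grassmannian, a reduction to superbasic classes, and a combinatorial study of those, along the lines of \cite{GHKR06,Vie06}. See \cite{Zha15,Kim19} for other treatments of the leaves.

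We keep Viehmann's strategy, but obtain the bound by counting points. Let $E=W(\FF_q)[\frac1p]$ split $G$, and give $K=G(W(\FF_q))$ volume one. We show that
\begin{equation}\label{eq count}
\vol\{g\in K\mu(p)K\mid\nubar(g)=\nu\}=\sum_{r(\lambda^\diamond)=\nu}q^{\langle\rho,\mu+\lambda\rangle}.
\end{equation}
Here $\lambda$ runs through the Weyl orbit of $\mu$, its Galois average is $\lambda^\diamond$, and $r$ is the Langlands retraction, which for $\GL_n$ replaces a polygon by its upper convex hull. For non-central $\nu$, both sides descend in the same way to a proper Levi subgroup. Only one central $\nu$ remains, and it is settled by subtracting from the total volume. Thus basic classes, and in particular superbasic ones, need no computation.

Besides standard facts on reductive groups and the classification of isocrystals, the proof uses Faltings' coordinates on $\Def_G(X)$, the Grothendieck-Katz specialisation theorem and the Lang-Weil estimate. The known root-theoretic identity \eqref{eq defect} serves only to express the answer through the defect. We assume no purity theorem and no result on leaves, Rapoport-Zink spaces or affine Deligne-Lusztig varieties.

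\subsection{Application to Shimura varieties}

As in \cite{Ham17}, the theorem gives the dimension and the closure of the Newton strata of Shimura varieties of Hodge type (Corollary~\ref{cor global}). The almost product structure itself, and the equidimensionality of Rapoport-Zink spaces which is deduced from it there, are not reproved here.

\subsection{Overview}

Section~\ref{sect prelim} fixes notation and proves purity. Section~\ref{sect volumes} proves \eqref{eq count}, section~\ref{sect bound} turns it into a bound on $\Def_G(X)$, and section~\ref{sect dim} concludes.

The closest precedent of \eqref{eq count} known to us is in the work of Kret \cite{Kre13,Kre12}. For $\GL_n$ he expresses compact traces of Kottwitz functions as similar sums over lattice paths, and with the global trace formula he deduces the dimension of the basic stratum of certain unitary Shimura varieties. Lemma~\ref{lem descent} is a $\sigma$-twisted form of the descent behind Clozel's compact traces \cite{Clo90}. Finding the semistable term by subtraction is the method of Harder and Narasimhan \cite{HN75}. The use of $r$ for Newton points is taken from Kottwitz \cite{Kot06}, who computes the same codimensions in the adjoint quotient. Further debts are noted where they occur.

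\section{Preliminaries}\label{sect prelim}

\subsection{The Newton stratification}

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$ over $\ZZ_p$, and a finite field $\FF_{q_0}\subset k$ such that $T$ splits over $W(\FF_{q_0})$. We may assume that $\mu\in X_*(T)$ is dominant. It is minuscule because it has weights $0,1$ on $\Lambda\otimes W$. Give $X_*(T)_\QQ$ a Weyl-invariant scalar product $(\cdot,\cdot)$. We write $x^\diamond$ for the average of the $\sigma$-orbit of $x$, and $x\leq y$ if $y-x$ is a non-negative combination of simple coroots.

Let $E$ be the fraction field of the Witt ring of a perfect field containing $\FF_{q_0}$, and let $\mathbb D$ be the pro-torus with character group $\QQ$. For a connected linear algebraic group $H$ over $\QQ_p$ and $g\in H(E)$, the slope decompositions of $g\sigma$ on the representations of $H$ define a homomorphism $\nu_g\colon\mathbb D_E\to H_E$. It is functorial in $H$ and satisfies
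\begin{equation}\label{eq slope}
\nu_{xg\sigma(x)^{-1}}=\Int(x)\circ\nu_g,\qquad\Int(g)\circ\sigma(\nu_g)=\nu_g,
\end{equation}
see \cite[\S4]{Kot85}. For $H=G$, it is $G(E)$-conjugate to a unique dominant $\nubar(g)\in X_*(T)_\QQ$, and $\nubar(g)$ is $\sigma$-invariant. If $\nu_g=\nubar(g)$, then $g$ centralises $\nu_g$ by \eqref{eq slope}.

A $\sigma$-conjugacy class in $G(L)$ is determined by $\nubar$ and its Kottwitz point in $\pi_1(G)_\sigma$, and the set of classes does not depend on $k$. The Kottwitz point of an element of $G(W)\lambda(p)G(W)$ is the image of $\lambda$. The finite set $B(G,\mu)$ consists of the classes with $\nubar\leq\mu^\diamond$ whose Kottwitz point is the image of $\mu$. By Mazur's inequality it contains the class of each element of $G(W)\mu(p)G(W)$. For these facts see \cite[\S4.13, \S6]{Kot97} and \cite[\S1, Thm.~4.2]{RR96}. From now on we identify an element of $B(G,\mu)$ with its Newton point; this respects the partial orders.

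Let $I$ be the set of $\sigma$-orbits of simple roots. For $i\in I$ let $\omega_i$ be the sum of the corresponding fundamental weights, taken in the $\QQ$-span of the roots. Then $\omega_i$ is $\sigma$-invariant and $\sum_i\omega_i=\rho$. We call $i$ a \emph{break} of a dominant $\sigma$-invariant $\nu$ if $\langle\alpha,\nu\rangle>0$ for $\alpha\in i$. For $\nu\in B(G,\mu)$ put
\[
c_i(\nu)=\langle\omega_i,\mu-\nu\rangle\geq0,\qquad\ell(\nu)=\sum_{i\in I}\lceil c_i(\nu)\rceil .
\]
Then $\nu\leq\nu'$ if and only if $c_i(\nu)\geq c_i(\nu')$ for all $i$. The function $\ell$ goes back to Chai \cite{Cha00}. One has
\begin{equation}\label{eq defect}
\ell(\nu)=\langle\rho,\mu-\nu\rangle+\tfrac12\defect(\nu).
\end{equation}
This identity concerns only the root datum with its Galois action. It is proved in \cite{Kot06} for split groups and in \cite[\S3.3, Prop.~3.11]{Ham15} for unramified ones; see also \cite[Thm.~3.4]{Vie15}.

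The next lemma is well known. We include the short proof.

\begin{lemma}\label{lem breaks}
Let $\nu,\nu'\in B(G,\mu)$.
\begin{enumerate}
\item If $i$ is a break of $\nu$, then $c_i(\nu)\in\ZZ$.
\item If $\nu\not\leq\nu'$, then $c_i(\nu)<c_i(\nu')$ for some break $i$ of $\nu$.
\item If $\nu'<\nu$, then $\ell(\nu')>\ell(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $b$ in the class with $\nu_b=\nu$. It lies in the centraliser $M$ of $\nu$, say in $M(W)\lambda(p)M(W)$. A positive multiple of $\omega_i$ is a character of $M$ over $\ZZ_p$, so $\langle\omega_i,\nu\rangle=\langle\omega_i,\lambda\rangle$. Comparing Kottwitz points, $\mu-\lambda$ lies in the sum of the coroot lattice and $(1-\sigma)X_*(T)$. On this sum $\omega_i$ takes integer values.

(2) Write $\nu-\nu'=a-a'$, where $a$ and $a'$ are positive combinations of disjoint sets of simple coroots. Then $a\neq0$, $(a,a')\leq0$ and $(a,\nu')\geq0$. Hence $(a,\nu)\geq(a,a)>0$. So some $\alpha^\vee$ occurring in $a$ has $\langle\alpha,\nu\rangle>0$, and we take for $i$ the orbit of $\alpha$.

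(3) No summand of $\ell(\nu')$ is smaller than the corresponding summand of $\ell(\nu)$. By (1) and (2), one of them is larger.
\end{proof}

As in the proof of \cite[Prop.~2.2]{Ham17}, we read off $c_i$ from a representation. Fix $n_0>0$ with $n_0\omega_i\in X^*(T)$ for all $i$. Let $V_i$ be the irreducible representation of lowest weight $-n_0\omega_i$. It is defined over $\QQ_p$, since $G$ is quasi-split and this weight is $\sigma$-invariant.

\begin{lemma}\label{lem rep}
The smallest slope of $g\sigma$ on $V_i\otimes E$ is $-n_0\langle\omega_i,\nubar(g)\rangle$. It has multiplicity one if $i$ is a break of $\nubar(g)$.
\end{lemma}

\begin{proof}
The slopes are the values of the weights on $\nubar(g)$. The lowest weight has multiplicity one. Every other weight is obtained from it by adding simple roots, at least one of which lies in $i$.
\end{proof}

Let $R$ be an $\FF_{q_0}$-algebra and $g\in G(W(R))$. For $x\in\Spec R$ let $\nu(x)\in B(G,\mu)$ be the Newton point of $g\mu(p)$ at a geometric point over $x$, and put $c_i(x)=c_i(\nu(x))$. The Grothendieck-Katz theorem \cite[Thm.~2.3.1]{Kat79} states that for an $F$-crystal over any $\FF_p$-algebra, the locus where all slopes are at least a given number is closed and is locally the zero set of a finitely generated ideal. Apply it over the perfection of $R$ to $g\mu(p)\sigma$ acting on $V_i$, scaled by a power of $p$. For every $c$ we obtain:
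\begin{equation}\label{eq GK}
\{x\in\Spec R\mid c_i(x)<c\}\text{ is open and quasi-compact.}
\end{equation}
In particular $c_i$ does not decrease under specialisation.

\subsection{Purity}

The following is a form of Yang's refinement \cite{Yan11} of the purity theorem of de Jong and Oort \cite{dJO00}. The idea of extending a morphism of crystals from the primes of height one by normality is due to Vasiu \cite{Vas06}; see also \cite{Zin09}. Here it suffices to extend one eigenvector and one linear form.

\begin{proposition}\label{prop purity}
Let $R$ be a Noetherian normal domain of characteristic $p$ and $A\in\GL_n(W(R)[\frac1p])$. Assume that the smallest slope $\gamma$ of $A\sigma$ at the generic point has multiplicity one. If $\gamma$ is a slope of $A\sigma$ at every prime of height one, then it is a slope at every prime.
\end{proposition}

\begin{proof}
A slope of multiplicity one is an integer, so after scaling $A$ we may assume $\gamma=0$. Let $\Omega$ be an algebraic closure of the fraction field of $R$. By the Dieudonn\'e-Manin classification, $W(\Omega)[\frac1p]^n$ is the direct sum of a subisocrystal $D$ with positive slopes and a line spanned by a column vector $v$ with $A\sigma(v)=v$. Scale $v$ by a power of $p$ so that its entries lie in $W(\Omega)$ and one of them, say $v_1$, is a unit. Choose a row vector $\xi$ over $W(\Omega)$ with $\xi D=0$ and $\xi v=p^e$ for some $e$. Put $B_j=p^eA\sigma(A)\cdots\sigma^{j-1}(A)$. The columns of the matrix $p^e-v\xi$ lie in $D$, where $(A\sigma)^j$ tends to zero. Hence
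\begin{equation}\label{eq limit}
B_j-v\,\sigma^j(\xi)\longrightarrow0\quad\text{$p$-adically as }j\to\infty.
\end{equation}

Let $|\cdot|$ be an absolute value on $\Omega$ extending that of a prime of height one, and let $\Omega^+$ be its valuation ring. We claim that $\xi$ and $v$ have entries in $W(\Omega^+)$.

For $x=\sum_sp^s[x_s]\in W(\Omega)$ put $|x|_m=\max_{s<m}|x_s|$; for a matrix take the maximum over its entries. For $z\in\Omega$ we have $|x|_m\leq|z|$ if and only if $x\in[z]W(\Omega^+)+p^mW(\Omega)$. So $|\cdot|_m$ is ultrametric and submultiplicative. Also $|\sigma x|_m=|x|_m^p$. As $B_j$ has entries in $W(\Omega^+)[\frac1p]$, \eqref{eq limit} shows that for each $m$ and all large $j$ it has entries in $W(\Omega^+)$ and
\[
|v\,\sigma^j(\xi)|_m=|B_j|_m\leq1 .
\]
The first row gives $|\xi|_m^{p^j}\leq|v_1^{-1}|_m$ for all large $j$. Thus $|\xi|_m\leq1$ for all $m$, which is the claim for $\xi$.

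Suppose that $|\xi|_m<1$ for all $m$. Then $|B_j|_m\leq|v|_m|\xi|_m^{p^j}<1$ for each $m$ and all large $j$. So $(A\sigma)^j$ tends to zero over the residue field of $\Omega^+$, although $0$ is a slope there by hypothesis. This is absurd. Hence some entry of $\xi$ has a Teichm\"uller digit of absolute value one. Splitting it at the first such digit, write this entry as $\xi_a=y+p^s\varepsilon$, with $\varepsilon\in W(\Omega^+)^\times$ and $|y|_m<1$ for all $m$. Then
\[
p^sv=\sigma^j(\varepsilon)^{-1}\bigl(v\,\sigma^j(\xi_a)-v\,\sigma^j(y)\bigr).
\]
Taking $j$ large gives $|p^sv|_m\leq1$ for every $m$. This proves the claim for $v$.

An element of $\Omega$ which lies in every $\Omega^+$ has minimal polynomial with coefficients in $\bigcap_{\operatorname{ht}\mathfrak p=1}R_{\mathfrak p}=R$. So $v$ and $\xi$ have entries in $W(\overline R)$, where $\overline R$ is the integral closure of $R$ in $\Omega$. Every prime of $R$ lies under a prime of $\overline R$. There the equations $A\sigma(v)=v$ and $\xi v=p^e$ show that $v$ specialises to a non-zero vector fixed by $A\sigma$.
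\end{proof}

\subsection{Explicit coordinates for the deformation space}\label{ss coordinates}

After $\sigma$-conjugation by $G(W)$ we have $b_0=g_0\mu(p)$ with $g_0\in G(W)$. The Hodge filtration, which is the kernel of $b_0\sigma$ modulo $p$, is then given by $\mu'=\sigma^{-1}(\mu)$. (Some sources call this cocharacter $\mu$. That changes neither $B(G,\mu)$ nor $\langle\rho,\mu\rangle$.) Let $Q\subset G_W$ be the parabolic subgroup with roots $\langle\alpha,\mu'\rangle\geq0$, and let $U$ be the opposite unipotent group, with roots $\langle\alpha,\mu'\rangle=-1$. The root subgroups give an isomorphism of groups $u\colon\mathbb G_a^d\to U$, where $d=\langle2\rho,\mu\rangle$.

Faltings' deformation ring is the ring $W[[t_1,\dots,t_d]]$ of the completion of $U$ along the identity, with Frobenius lift $t_a\mapsto t_a^p$. The Dieudonn\'e module of the universal deformation is $\Lambda\otimes W[[t]]$ with tensors $\underline s\otimes1$ and Frobenius $u(t)b_0\sigma$, up to the choice of sign of $t$; see \cite[\S7]{Fal99}, \cite[\S4]{Moo98}. We evaluate it along the Frobenius-equivariant map $t_a\mapsto[t_a]$. This shows that the Newton stratification of
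\[
S:=\Def_G(X)=\Spec k[[t_1,\dots,t_d]]
\]
is the one defined by $u([t])g_0\mu(p)$. Nothing else about Barsotti-Tate groups will be used.

\section{Volumes of Newton strata}\label{sect volumes}

Let $q$ be a power of $q_0$, and put $\Ocal=W(\FF_q)$, $E=\Ocal[\frac1p]$ and $K=G(\Ocal)$. For a smooth affine group scheme $H$ over $\Ocal$, let $\vol_H$ be the left Haar measure on $H(E)$ giving $H(\Ocal)$ volume one.

\subsection{Newton points and Iwasawa projections}

In this subsection $G$ may be any reductive group scheme over $\ZZ_p$ which splits over $\Ocal$.

The slopes of an isocrystal over $\FF_q$ are the valuations of the eigenvalues of its Frobenius, regarded as a $\QQ_p$-linear map. So they are locally constant in the Frobenius. Since $\nubar(g)$ is determined by the slopes on the $V_i$ and on the characters of $G$, the function $\nubar$ is locally constant on $G(E)$.

For $x\in X_*(T)_\QQ$ let $r(x)\in X_*(T)_\QQ$ be the point of the dominant cone closest to $x$. By the usual description of the projection onto a convex cone (cf.\ \cite[\S1]{Kot06}), a dominant $\nu$ equals $r(x)$ if and only if
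\begin{equation}\label{eq retraction}
\nu-x\in\sum_{\alpha\text{ simple},\ \langle\alpha,\nu\rangle=0}\QQ_{\geq0}\,\alpha^\vee .
\end{equation}
In particular $x\leq r(x)$, and $r$ commutes with $\sigma$. Let $N_0$ be the unipotent radical of $B$, and define $\lambda_g\in X_*(T)$ by the Iwasawa decomposition $g\in N_0(E)\lambda_g(p)K$. For dominant $\sigma$-invariant $\nu\in X_*(T)_\QQ$ put
\[
G_\nu=\{g\in G(E)\mid\nubar(g)=\nu\},\qquad G'_\nu=\{g\in G(E)\mid r(\lambda_g^\diamond)=\nu\}.
\]
These are two partitions of $G(E)$ into open sets.

\begin{theorem}\label{thm volume}
For every $K$-double coset $C\subset G(E)$ and every $\nu$,
\[
\vol_G(C\cap G_\nu)=\vol_G(C\cap G'_\nu).
\]
\end{theorem}

Let $M$ be the centraliser of $\nu$, let $P=MN$ be the corresponding standard parabolic subgroup, and let $\pr\colon P(E)\to M(E)$ be the projection. These groups are defined over $\ZZ_p$. The sets $M_\nu$ and $M'_\nu$ are defined as above, for the group $M$.

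\begin{lemma}\label{lem descent}
We have $\vol_G(C\cap G_\nu)=\vol_P(C\cap\pr^{-1}M_\nu)$.
\end{lemma}

\begin{proof}
Put $P_\nu=\pr^{-1}M_\nu$, an open subset of $P(E)$. We first check that
\[
P_\nu=\{g\in G(E)\mid\nu_g\text{ is $P(E)$-conjugate to }\nu\}.
\]
If $\nu_g=\Int(x)\circ\nu$ with $x\in P(E)$, then $x^{-1}g\sigma(x)\in M_\nu$ by \eqref{eq slope}, so $g\in P_\nu$. Conversely, let $g\in P_\nu$. Then $\nu_g$ factors through $P$. By conjugacy of maximal split tori, it is $P(E)$-conjugate to some $\nu'\in X_*(T)_\QQ$. Projecting to $M$ shows that $\nu'$ is $M(E)$-conjugate to $\nu$, which is central in $M$. So $\nu'=\nu$.

As $G(E)=KP(E)$, it follows that for $g\in G_\nu$ the elements $x\in K$ with $x^{-1}g\sigma(x)\in P_\nu$ form exactly one coset in $K/P(\Ocal)$. Let $\overline N$ be opposite to $N$, and let $\overline N_1$ be the kernel of $\overline N(\Ocal)\to\overline N(\FF_q)$. Choose representatives $x_1,\dots,x_s\in K$ of $G(\FF_q)/P(\FF_q)$. Then $\Sigma=\bigsqcup_jx_j\overline N_1$ is a set of representatives of $K/P(\Ocal)$. Thus we get a $\QQ_p$-analytic bijection
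\[
\phi\colon\Sigma\times(C\cap P_\nu)\longrightarrow C\cap G_\nu,\qquad(x,y)\longmapsto xy\sigma(x)^{-1}.
\]

Let $\mathfrak g,\mathfrak p,\overline{\mathfrak n}$ be the Lie algebras over $E$, and trivialise all tangent bundles by left translation. The differential of $\phi$ at $(x,y)$ is
\[
\overline{\mathfrak n}\oplus\mathfrak p\to\mathfrak g,\qquad(Z_1,Z_2)\mapsto\Ad(\sigma x)\bigl(\Ad(y)^{-1}Z_1-\sigma Z_1+Z_2\bigr).
\]
The factor $\Ad(\sigma x)$ preserves the lattice $\Lie G_\Ocal$. The map in brackets is the identity on $\mathfrak p$. On $\mathfrak g/\mathfrak p$ it induces $\sigma\circ(\theta^{-1}-1)$, where $\theta=\Ad(y)\sigma$. The slopes of $\theta$ on $\mathfrak g/\mathfrak p$ are the numbers $\langle\alpha,\nu\rangle<0$, for $\alpha$ a root of $\overline N$. So the eigenvalues of the $\QQ_p$-linear map $\theta^{-1}$ have positive valuation, and $\det(\theta^{-1}-1)$ is a unit. Hence the Jacobian of $\phi$ with respect to the integral Lie algebras is a unit everywhere.

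For $H=G,P,\overline N$, the left-invariant density which gives $p\Lie H_\Ocal$ volume one also gives the kernel of $H(\Ocal)\to H(\FF_q)$ volume one. It therefore defines the measure $\#H(\FF_q)\vol_H$. The change of variables formula now reads
\[
\#G(\FF_q)\vol_G(C\cap G_\nu)=s\cdot\#P(\FF_q)\vol_P(C\cap P_\nu),
\]
and $s\cdot\#P(\FF_q)=\#G(\FF_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm volume}]
We use induction on $\dim G$. First let $\nu$ be non-central, so that $M\neq G$. For $y\in P(E)$ we have $\lambda_y=\lambda_{\pr(y)}$, and condition \eqref{eq retraction} is the same for $G$ and for $M$. Hence $G'_\nu\cap P(E)=\pr^{-1}M'_\nu$. The set $C\cap G'_\nu$ is right $K$-invariant and $G(E)/K=P(E)/P(\Ocal)$. Counting cosets gives
\[
\vol_G(C\cap G'_\nu)=\vol_P(C\cap\pr^{-1}M'_\nu).
\]
By this and Lemma~\ref{lem descent}, the two sides of the theorem are the integrals over $M_\nu$ and over $M'_\nu$ of the same function
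\[
f(m)=\vol_N\{n\in N(E)\mid mn\in C\}.
\]
This function has compact support and is $M(\Ocal)$-biinvariant. So it is a finite linear combination of characteristic functions of double cosets, and the integrals agree by the theorem for $M$.

Next let $\chi$ be a character of $G$ over $\ZZ_p$. If $g$ lies in $G_\nu$ or in $G'_\nu$, then $\langle\chi,\nu\rangle=\val\chi(g)$, and the right side is constant on $C$. A central $\sigma$-invariant $\nu$ is determined by the numbers $\langle\chi,\nu\rangle$. So there is at most one central $\nu$ for which $C$ meets $G_\nu\cup G'_\nu$. The theorem holds for all other $\nu$, and each of its sides sums over all $\nu$ to $\vol_G(C)$. Hence it holds for this $\nu$ too.
\end{proof}

\subsection{The minuscule double coset}

\begin{corollary}\label{cor count}
Formula \eqref{eq count} holds. For $\nu\in B(G,\mu)$ we have
\[
\vol_G\{g\in K\mid\nubar(g\mu(p))=\nu\}\leq c\,q^{-\ell(\nu)},
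\]
where $c$ is the cardinality of the Weyl orbit of $\mu$.
\end{corollary}

\begin{proof}
Let $C=K\mu(p)K$. As $\mu$ is minuscule, $K\cap\mu(p)K\mu(p)^{-1}$ is the preimage of a parabolic subgroup of $G(\FF_q)$. By the Bruhat decomposition, $C$ is the disjoint union of the sets $N_0(\Ocal)\lambda(p)K$, with $\lambda$ in the Weyl orbit of $\mu$. The number of $K$-cosets in such a set is $q$ to the power
\[
\sum_{\alpha>0}\max(0,\langle\alpha,\lambda\rangle)=\frac12\sum_{\alpha>0}\bigl(|\langle\alpha,\lambda\rangle|+\langle\alpha,\lambda\rangle\bigr)=\langle\rho,\mu+\lambda\rangle.
\]
So Theorem~\ref{thm volume} gives \eqref{eq count}.

If $r(\lambda^\diamond)=\nu$, then $\lambda^\diamond\leq\nu$. So the integer $\langle\omega_i,\mu-\lambda\rangle$ is at least $\lceil c_i(\nu)\rceil$. Summing over $i$ gives $\langle\rho,\mu+\lambda\rangle\leq d-\ell(\nu)$. Since $\vol_G(C)\geq q^d$, the proportion of $C$ with Newton point $\nu$ is at most $c\,q^{-\ell(\nu)}$.

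Finally, let $x,x'$ be independent and uniformly distributed in $K$. Then $x\mu(p)x'$ is uniformly distributed in $C$. It is $\sigma$-conjugate to $g\mu(p)$, where $g=\sigma^{-1}(x')x$ is uniformly distributed in $K$. So this proportion is the volume in the statement.
\end{proof}

\begin{example}
For $\GSp_4$ the orbit of $\mu$ consists of $(1,1,0,0)$, $(1,0,1,0)$, $(0,1,0,1)$ and $(0,0,1,1)$. The map $r$ fixes the first, sends the second to $(1,\frac12,\frac12,0)$, and sends the other two to $(\frac12,\frac12,\frac12,\frac12)$. The three strata have volumes $q^3$, $q^2$ and $q+1$. The degrees are the familiar dimensions of the Newton strata of the Siegel threefold.
\end{example}

\section{From volumes to deformation spaces}\label{sect bound}

For a point $x$ of a Noetherian scheme, $\codim x$ denotes the dimension of its local ring. In this section we prove the following bound.

\begin{proposition}\label{prop bound}
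Every $x\in S$ satisfies $\codim x\geq\ell(\nu(x))$.
\end{proposition}

\subsection{Truncation}

Let $\Gcal_m$ be the Greenberg transform $R\mapsto G(W_m(R))$, a smooth affine group scheme over $\FF_{q_0}$. The affine scheme $\Gcal_\infty=\varprojlim\Gcal_m$ represents $R\mapsto G(W(R))$. It surjects onto each $\Gcal_m$ because $G$ is smooth. Apply \eqref{eq GK} to its tautological point. Only finitely many open sets arise, since $B(G,\mu)$ is finite. Being quasi-compact, they are all preimages of open subsets of one $\Gcal_m$. We fix such an $m\geq1$.

Thus $\nubar(g\mu(p))$ depends only on $g$ modulo $p^m$, and it defines a partition of $\Gcal_m$ into locally closed subsets $\Gcal_m^\nu$. By Corollary~\ref{cor count},
\[
\#\Gcal_m^\nu(\FF_q)\leq c\,q^{-\ell(\nu)}\,\#\Gcal_m(\FF_q)
\]
for all powers $q$ of $q_0$. A geometrically irreducible variety of dimension $e$ has $q^e(1+o(1))$ points over $\FF_q$ as $q$ grows \cite{LW54}. Applying this to the geometric components gives
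\begin{equation}\label{eq truncated}
\dim\Gcal_m^\nu\leq\dim\Gcal_m-\ell(\nu).
\end{equation}

\subsection{An \'etale chart}

The element $u([t])b_0$ defines a Newton stratification on $\mathbb A^d_k=\Spec k[t_1,\dots,t_d]$, whose pullback to $S$ is the given one. The next lemma says that this family is transversal to $\sigma$-conjugation. It is a truncated version of a computation from the deformation theory of displays; compare \cite{BP20}.

\begin{lemma}\label{lem chart}
There are a $k$-scheme $Y^\circ$, an \'etale morphism $\Psi\colon Y^\circ\to\Gcal_{m,k}$ and a smooth morphism $\pi\colon Y^\circ\to\mathbb A_k^d$ whose image contains $0$, such that $\nu(\Psi(y))=\nu(\pi(y))$ for all $y\in Y^\circ$.
\end{lemma}

\begin{proof}
We use the notation of section~\ref{ss coordinates}. Let $Y$ be the smooth $k$-scheme with $Y(R)=Q(W_m(R))\times W_m(R)^d$. Write $x\in W_m(R)^d$ in Witt components as $(x_0,\dots,x_{m-1})$ with $x_j\in R^d$, and put $x'=(x_1,\dots,x_{m-1},0)$. Conjugation by $\mu'(p)$ extends to an endomorphism of the $W$-group scheme $Q$. So $\Phi(h)=\sigma(\mu'(p)h\mu'(p)^{-1})\in G(W_m(R))$ is defined for $h\in Q(W_m(R))$. Let $u^\sigma$ be the Frobenius twist of $u$, so that $\sigma(u(x))=u^\sigma(\sigma x)$. Define morphisms on $Y$ by
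\[
\pi(h,x)=x_0,\qquad\Psi(h,x)=h\,u(x)\,g_0\,u^\sigma(x')^{-1}\,\Phi(h)^{-1}.
\]
Clearly $\pi$ is smooth.

Let $(h,x)$ be a point with values in an algebraically closed field $\Omega$. Lift $h$ to $Q(W(\Omega))$, and lift $x$ and $x'$ by appending zeros. Then $x-[x_0]=p\,\sigma^{-1}(x')$. Put $z=h\,u(x-[x_0])$. Since $\mu'$ has weight $-1$ on $U$, we have $\sigma(\mu'(p)z\mu'(p)^{-1})=\Phi(h)u^\sigma(x')$. Therefore
\[
z\cdot u([x_0])b_0\cdot\sigma(z)^{-1}=h\,u(x)\,g_0\,u^\sigma(x')^{-1}\Phi(h)^{-1}\mu(p).
\]
This proves $\nu\circ\Psi=\nu\circ\pi$.

It remains to show that $\Psi$ is \'etale at $(1,0)$; then we take for $Y^\circ$ its \'etale locus. Both schemes are smooth, so it suffices to show that the tangent map is bijective. Let $J$ be the kernel of $W_m(k[\epsilon])\to W_m(k)$, where $\epsilon^2=0$. Then $J^2=0$ and $\sigma(J)=0$. As a $W$-module, $J=\bigoplus_{j<m}J_j$, where $J_j$ consists of the vectors concentrated in the $j$-th Witt component.

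The tangent space of $Y$ at $(1,0)$ is $(\Lie Q\otimes_WJ)\oplus J^d$. Right translation identifies that of $\Gcal_{m,k}$ at $g_0$ with $\Lie G_W\otimes_WJ$. As $\sigma(J)=0$, the factor $\Phi(h)$ does not contribute, and the tangent map is
\[
(Z,x)\longmapsto\bigl(Z+du(x)\bigr)-\Ad(g_0)\,du^\sigma(x').
\]
The first term is an isomorphism preserving the grading by $j$, because $\Lie G_W=\Lie Q\oplus\Lie U$. The second term lowers the degree by one. So the tangent map is bijective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop bound}]
Let $a\in\mathbb A^d_k$ be the image of $x$. It specialises to $0$, so it lies in the open set $\pi(Y^\circ)$. Let $y\in Y^\circ$ be a generic point of the fibre over $a$. The points $x$, $a$ and $\Psi(y)$ have the same Newton point. The morphisms $S\to\mathbb A^d_k$ and $\pi$ are flat and $\Psi$ is \'etale. With \eqref{eq truncated} this gives
\[
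\codim x\geq\codim a=\codim y=\codim\Psi(y)\geq\ell(\nu(x)).\qedhere
\]
\end{proof}

\section{Dimension formulas}\label{sect dim}

\subsection{Newton strata in the deformation space}

We now combine the bound with purity. This is Viehmann's argument (\cite{Vie13}, \cite[Lemma~5.12]{Vie15}), arranged so that it needs no results on chains in $B(G,\mu)$.

\begin{lemma}\label{lem step}
Let $y\in S$ specialise to $x$, and let $i$ be a break of $\nu(y)$ with $c_i(x)>c_i(y)$. Then there is a point $y'$ of codimension one in $\overline{\{y\}}$ which specialises to $x$ and satisfies $c_i(y')>c_i(y)$.
\end{lemma}

\begin{proof}
Let $R_0$ be the local ring at $x$ of the integral scheme $\overline{\{y\}}$, and let $R$ be its normalisation. Since $R_0$ is excellent, $R$ is finite over $R_0$, and its primes of height one lie over primes of height one. Let $A$ be the matrix of $u([t])b_0$ on $V_i$, over $W(R)[\frac1p]$. By Lemma~\ref{lem rep}, the smallest generic slope $\gamma$ has multiplicity one and is not a slope at the primes above $x$. By Proposition~\ref{prop purity}, it fails to be a slope at some prime of height one. The image $y'$ of this prime has $c_i(y')\neq c_i(y)$, hence $c_i(y')>c_i(y)$ by \eqref{eq GK}.
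\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Let $\nu=\nubar(\bbf)$. The set $S^{\leq\nu}=\{x\in S\mid\nu(x)\leq\nu\}$ is closed by \eqref{eq GK}. It contains the closed point because $\bbf_0\leq\bbf$. Let $x$ be the generic point of one of its irreducible components.

We construct successive specialisations $y_0,y_1,\dots$, all specialising to $x$, with $\codim y_j=j$. Let $y_0$ be the generic point of $S$. Suppose that $y_j\neq x$. Then $y_j\notin S^{\leq\nu}$. By Lemma~\ref{lem breaks}(2) there is a break $i$ of $\nu(y_j)$ with $c_i(y_j)<c_i(\nu)\leq c_i(x)$. Lemma~\ref{lem step} yields a point $y_{j+1}$ with $c_i(y_{j+1})>c_i(y_j)$. It has codimension $j+1$ since $S$ is catenary.

Consider the integers
\[
s_j=\sum_{i\in I}\bigl\lceil\min(c_i(y_j),c_i(\nu))\bigr\rceil,\qquad0\leq s_j\leq\ell(\nu).
\]
No summand decreases when we pass from $y_j$ to $y_{j+1}$. The summand of the chosen break increases, because $c_i(y_j)$ is an integer by Lemma~\ref{lem breaks}(1). So the construction reaches $x$ after at most $\ell(\nu)$ steps. Together with Proposition~\ref{prop bound} we get
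\[
\ell(\nu(x))\leq\codim x\leq\ell(\nu).
\]
As $\nu(x)\leq\nu$, Lemma~\ref{lem breaks}(3) forces $\nu(x)=\nu$, and then $\codim x=\ell(\nu)$.

Thus every generic point of the non-empty closed set $S^{\leq\nu}$ lies in $\Def_G(X)^\bbf$. So this stratum is non-empty and its closure is $S^{\leq\nu}$. By \eqref{eq defect}, each component has dimension
\[
d-\ell(\nu)=\langle2\rho,\mu\rangle-\langle\rho,\mu-\nu\rangle-\tfrac12\defect(\bbf)=\langle\rho,\mu+\nu\rangle-\tfrac12\defect(\bbf).\qedhere
\]
\end{proof}

\subsection{Global consequences}

Let $\Sscr_0$ be the geometric special fibre of the canonical integral model of a Shimura variety of Hodge type with hyperspecial level at $p$. The spectra of its completed local rings at closed points are spaces $\Def_G(X)$, compatibly with the Newton stratifications (\cite[\S2.3]{Kis10}, \cite{Lov17}). As in \cite[\S5.2]{Ham17} we obtain the following.

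\begin{corollary}\label{cor global}
For $\bbf\in B(G,\mu)$, the stratum $\Sscr_0^\bbf$ is dense in $\Sscr_0^{\leq\bbf}$, and all its irreducible components have dimension $\langle\rho,\mu+\nubar(\bbf)\rangle-\frac12\defect(\bbf)$.
\end{corollary}

\begin{proof}
Let $Z$ be an irreducible component of $\Sscr_0^{\leq\bbf}$. Apply Theorem~\ref{thm main} at a closed point of $Z$ lying on no other component. It shows that $Z$ has the stated dimension and meets $\Sscr_0^\bbf$, which is open in $\Sscr_0^{\leq\bbf}$.
\end{proof}

\end{document}
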